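\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Forcing properly colored cycles under monochromatic degree constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d(n,c)$ be the least integer $d$ such that every $c$-edge-colored graph of order $n$, in which each vertex meets at least $d$ edges of each color, contains a properly colored cycle. In 2007 Gutin conjectured that $d(n,c)/\log_2 n$ has a limit $s(c)$, and asked for $s(2)$. We prove that $s(c)=1/(c\log_2 c)$ for every $c\ge 2$. We do so by determining $d(n,c)$ exactly for all $n$ and $c$. We also treat the corresponding function for arc-colored digraphs. For this function we prove bounds whose leading constants have ratio tending to $1$ as $c\to\infty$, whereas the ratio of the earlier bounds grows like $\log c$.
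\end{abstract}

\section{Introduction}

A graph of minimum degree two contains a cycle, and so does a digraph of minimum out-degree one. The situation changes when the edges are colored and consecutive edges of the cycle are required to have different colors. Abouelaoualim et al.\ proposed a conjecture (see \cite{Gutin}) which would imply that one edge of each color at each vertex is enough. Gutin \cite{Gutin} disproved it by showing that no constant number of edges of each color is enough. For digraphs with two colors, the same phenomenon had been found in 1998 by Gutin, Sudakov and Yeo \cite{GSY}. So the required degree has to grow with the order, and the problem is to find out how fast. If one only counts the different colors at each vertex of a graph, then the sharp condition is known by a result of Fujita, Li and Zhang \cite{FLZ}. If one counts the edges of each color, then the known bounds give only the order of magnitude, even for two colors.

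This paper deals with the latter condition. We first fix our terminology. Graphs and digraphs are finite and non-empty, and they have no loops and no parallel edges or arcs. Two opposite arcs are allowed, and they form a cycle of length two. Paths and cycles in digraphs are always directed. The color of an edge or arc $e$ is denoted by $col(e)$. In a \textit{$c$-edge-colored} graph or a \textit{$c$-arc-colored} digraph the colors are taken from $[c]=\{1,\ldots,c\}$. A path or cycle is \textit{properly colored} (\textit{PC} for short) if any two consecutive edges or arcs on it have different colors. For a vertex $v$ of a graph, $d_i(v)$ is the number of edges of color $i$ at $v$. For a vertex $v$ of a digraph, $N_i^+(v)$ is the set of vertices $u$ such that $vu$ is an arc of color $i$. Put
\[
\delta_{mon}(G)=\min\{d_i(v): v\in V(G),\ i\in[c]\},\qquad
\delta^+_{mon}(D)=\min\{|N^+_i(v)|: v\in V(D),\ i\in[c]\}.
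\]
Following \cite{Gutin}, let $d(n,c)$ be the least $d$ such that every $c$-edge-colored graph $G$ of order $n$ with $\delta_{mon}(G)\ge d$ has a PC cycle. Define $\vec d(n,c)$ in the same way for digraphs, using $\delta^+_{mon}$. All logarithms are to the base $2$.

The best bounds known to us are the following. The upper bound for $c=2$ is from \cite{GSY}.

\begin{theorem}[Gutin \cite{Gutin}; Gutin, Sudakov and Yeo \cite{GSY}]\label{old}
For every fixed $c\ge 2$,
\[
\frac{\log n-\log\log n}{c\log c}-O(1)\le d(n,c)\le \vec d(n,c)\le
\frac{\log n-\frac13\log\log n}{\lfloor c/2\rfloor}+O(1).
\]
\end{theorem}

The two sides differ by a factor of about $2$ when $c=2$, and by a factor of about $2\log c$ when $c$ is large. Gutin ended his paper with the following conjecture, and asked in particular for the values of $s(2)$ and $r(2)$.

\begin{conjecture}[Gutin \cite{Gutin}]\label{conj}
For every $c\ge 2$ there are constants $s(c)$ and $r(c)$ such that, as $n\to\infty$,\\
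$(a)$ $d(n,c)=(1+o(1))\,s(c)\log n$, and\\
$(b)$ $\vec d(n,c)=(1+o(1))\,r(c)\log n$.
\end{conjecture}

Our first result settles part $(a)$. It also gives the constant and the second term.

\begin{theorem}\label{main}
Conjecture~\ref{conj}$(a)$ is true, with $s(c)=1/(c\log c)$. More precisely, for every fixed $c\ge2$,
\[
d(n,c)=\frac{\log n+\frac{c-1}{2}\log\log n}{c\log c}+O(1).
\]
In particular, $s(2)=1/2$.
\end{theorem}

We derive this from an exact result, in which different colors may have different degree requirements. Let $p=(p_1,\ldots,p_c)$ be a vector of non-negative integers. A \textit{$p$-graph} is a $c$-edge-colored graph in which $d_i(v)\ge p_i$ for every vertex $v$ and every $i\in[c]$. Define
\[
N(p)=\sum_{q_1=0}^{p_1}\cdots\sum_{q_c=0}^{p_c}\frac{(q_1+\cdots+q_c)!}{q_1!\cdots q_c!},
\]
and write $N_c(d)$ for $N(p)$ when $p_1=\cdots=p_c=d$.

\begin{theorem}\label{exact}
There is a $p$-graph of order $n$ without PC cycles if and only if $n\ge N(p)$. Consequently,
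\[
d(n,c)=\min\{d:\ N_c(d)>n\}\qquad\text{for all $n\ge1$ and $c\ge 2$.}
\]
\end{theorem}

For example, $N_2(d)=\binom{2d+2}{d+1}-1$. The graphs which attain the bound are those constructed by Gutin \cite{Gutin}. What is new is that they are optimal.

We then turn to digraphs. The proof of Theorem~\ref{exact} rests on a structure theorem for graphs without PC cycles. No such description can be expected for digraphs, because it is NP-complete to decide whether an arc-colored digraph has a PC cycle \cite{GSY}. We use a random PC path instead. In the next theorem the total number of colors is not restricted.

\begin{theorem}\label{walk}
Let $c,d,m$ be integers with $d\ge1$ and $2\le m<c$. Let $D$ be an arc-colored digraph of order $n$ in which, for every vertex $v$, there are at least $c$ colors $i$ with $|N_i^+(v)|\ge d$. If
\[
n\binom{c}{m}<m^{(c-m)d},
\]
then $D$ has a PC cycle.
\end{theorem}

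This is strongest when $c$ is large. For small $c$, a random choice of color sets does better.

\begin{theorem}\label{lists}
For all integers $1\le t<c$ we have $\displaystyle \vec d(n,c)\le \frac{\log n}{t\log (c/t)}+1$.
\end{theorem}

Let $r_-(c)$ and $r_+(c)$ be the lower and upper limits of $\vec d(n,c)/\log n$ as $n\to\infty$. Conjecture~\ref{conj}$(b)$ says that they are equal. We do not prove this for any fixed $c$, and the value of $r(2)$ remains open. We do prove that both limits are asymptotically equal to $s(c)$, which removes the factor of order $\log c$ in Theorem~\ref{old}.

\begin{theorem}\label{directed}
As $c\to\infty$,
\[
\frac{1}{c\log c}\le r_-(c)\le r_+(c)\le\left(1+O\left(\frac{\log\log c}{\log c}\right)\right)\frac{1}{c\log c}.
\]
Moreover, $r_+(c)<1/\lfloor c/2\rfloor$ for $c=3$ and for every $c\ge5$.
\end{theorem}

Theorem~\ref{walk} also gives an asymptotically sharp directed version of the color degree theorem of \cite{FLZ}. The \textit{color out-degree} of a vertex is the number of different colors on the arcs leaving it. Let $k(n)$ be the least $k$ such that every arc-colored digraph of order $n$ with minimum color out-degree at least $k$ has a PC cycle.

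\begin{theorem}\label{colordeg}
We have $\displaystyle k(n)=(1+o(1))\frac{\log n}{\log\log n}$.
\end{theorem}

Sections~\ref{sec:exact}, \ref{sec:main}, \ref{sec:walk} and \ref{sec:lists} contain the proofs of Theorems~\ref{exact}, \ref{main}, \ref{walk} and \ref{lists}, in this order. In Section~\ref{sec:last} we combine these results to obtain Theorems~\ref{directed} and~\ref{colordeg}.

\section{Proof of Theorem~\ref{exact}}\label{sec:exact}

We need the following structure theorem. Grossman and H\"aggkvist proved it for two colors, and Yeo proved it in general.

\begin{theorem}[Grossman and H\"aggkvist \cite{GH}, Yeo \cite{Yeo}]\label{Yeo}
Every edge-colored graph $G$ without PC cycles has a vertex $z$ with the following property: for each component $H$ of $G-z$, all edges between $z$ and $H$ have the same color.
\end{theorem}

The idea of bounding the order by induction at such a vertex was used for color degrees by Fujita, Li and Zhang \cite{FLZ}. Here the induction keeps track of each color separately.

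Let $W(p)$ be the set of words over the alphabet $[c]$ in which each letter $i$ occurs at most $p_i$ times. The empty word is included. Then $|W(p)|=N(p)$. Let $e_i$ be the $i$th unit vector. Sorting the non-empty words by their first letter, we get
\begin{equation}\label{rec}
N(p)=1+\sum_{i:\,p_i>0}N(p-e_i).
\end{equation}

The two directions of the theorem are the next two propositions.

\begin{proposition}\label{lower}
Every $p$-graph without PC cycles has at least $N(p)$ vertices.
\end{proposition}
\begin{proof}
We use induction on $p_1+\cdots+p_c$. If this sum is $0$, then $N(p)=1$ and there is nothing to prove. Otherwise let $G$ be a $p$-graph without PC cycles, and let $z$ be given by Theorem~\ref{Yeo}.

For each $i$ with $p_i>0$, choose an edge of color $i$ at $z$, and let $H_i$ be the component of $G-z$ containing its other end. All edges between $z$ and $H_i$ have color $i$. Hence the components $H_i$ are distinct. Since $G$ has no parallel edges, deleting $z$ costs each vertex of $H_i$ at most one edge of color $i$, and no edge of any other color. So $H_i$ is a $(p-e_i)$-graph without PC cycles. By the induction hypothesis and \eqref{rec},
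\[
|V(G)|\ge 1+\sum_{i:\,p_i>0}|V(H_i)|\ge 1+\sum_{i:\,p_i>0}N(p-e_i)=N(p).\qedhere
\]
\end{proof}

The next construction is Gutin's \cite{Gutin}. We describe it in terms of words, so that its order can be read off.

\begin{proposition}\label{construction}
For every $n\ge N(p)$ there is a $p$-graph of order $n$ without PC cycles.
\end{proposition}
\begin{proof}
Take one vertex for each word of $W(p)$, and add $n-N(p)$ further copies of one longest word. Join $u$ and $w$ by an edge of color $i$ whenever the word $w$ begins with the word $ui$. Call the resulting graph $G$.

Suppose that the letter $i$ occurs $q_i$ times in $w$. Then $w$ is joined in color $i$ to $q_i$ of its proper prefixes. It is also joined in color $i$ to the $p_i-q_i$ words obtained by appending between $1$ and $p_i-q_i$ letters $i$ to $w$. So $G$ is a $p$-graph.

Let $C$ be a cycle of $G$, and let $z$ be a vertex of $C$ whose word is shortest. A neighbor of $z$ on $C$ begins with $zi$ for some letter $i$. In particular $z$ is not a longest word, so it has only one copy. Let $ww'$ be an edge of the path $C-z$ such that $w$ begins with $zi$. If $w$ is a prefix of $w'$, then $w'$ begins with $zi$. Otherwise $w'$ is a prefix of $w$ which is different from $z$ and not shorter than $z$, and again $w'$ begins with $zi$. It follows that every vertex of $C-z$ begins with $zi$. Thus both edges of $C$ at $z$ have color $i$, and $C$ is not PC.
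\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
The first statement follows from Propositions~\ref{lower} and~\ref{construction}. Apply it with $p=(d,\ldots,d)$. It shows that every $c$-edge-colored graph $G$ of order $n$ with $\delta_{mon}(G)\ge d$ has a PC cycle if and only if $n<N_c(d)$. This is the second statement.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

In this section $c\ge2$ is fixed, and the implied constants may depend on $c$. We begin by estimating $N_c(d)$.

\begin{lemma}\label{estimate}
For $d\ge1$ we have $\log N_c(d)=cd\log c-\frac{c-1}{2}\log d+O(1)$.
\end{lemma}
\begin{proof}
For $q=(q_1,\ldots,q_c)$, put $|q|=q_1+\cdots+q_c$ and $M(q)=|q|!/(q_1!\cdots q_c!)$. Let $a_\ell=M(\ell,\ldots,\ell)$. By Stirling's formula,
\[
\log a_d=cd\log c-\frac{c-1}{2}\log d+O(1).
\]
Since $N_c(d)\ge a_d$, it suffices to show that $N_c(d)=O(a_d)$.

The number $a_\ell$ counts the words in which every letter occurs exactly $\ell$ times. Any ordering of $[c]$ can be appended to such a word, so $a_{\ell+1}\ge c!\,a_\ell\ge2a_\ell$. Among the vectors $q$ with a given sum, $M(q)$ is largest when any two entries differ by at most one. Also, $M$ is non-decreasing in each entry. Hence $M(q)\le a_{\lceil |q|/c\rceil}$.

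Now let $q\in\{0,\ldots,d\}^c$ with $|q|=cd-t$. Then
\[
M(q)\le a_{d-\lfloor t/c\rfloor}\le 2^{-\lfloor t/c\rfloor}a_d.
\]
Every entry of $q$ is at least $d-t$, so for a given $t$ there are at most $(t+1)^c$ such vectors. Therefore
\[
N_c(d)\le a_d\sum_{t\ge0}(t+1)^c\,2^{-\lfloor t/c\rfloor}=O(a_d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n\ge N_c(1)$ and put $d=d(n,c)$. By Theorem~\ref{exact} we have $d\ge2$ and $N_c(d-1)\le n<N_c(d)$. Applying Lemma~\ref{estimate} to both bounds gives
\begin{equation}\label{logn}
\log n=cd\log c-\frac{c-1}{2}\log d+O(1).
\end{equation}
Hence $d=\Theta(\log n)$, and so $\log d=\log\log n+O(1)$. We substitute this in \eqref{logn} and solve for $d$, which gives the stated formula.
\end{proof}

\section{Proof of Theorem~\ref{walk}}\label{sec:walk}

Suppose that $D$ has no PC cycle. By deleting arcs, we may assume that the arcs leaving each vertex $v$ use a set $K(v)$ of exactly $c$ colors, and that $|N_i^+(v)|=d$ for each $i\in K(v)$.

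We build a random PC path, starting from a fixed vertex $v_0$. Suppose that the path $v_0v_1\cdots v_t$ has been built. Call a color of $K(v_t)$ \textit{allowed} if $t=0$ or if it is different from $col(v_{t-1}v_t)$. An allowed color $i$ is \textit{open} if $N_i^+(v_t)$ contains a vertex outside the path, and it is \textit{closed} otherwise. We proceed by the following rule.
\begin{itemize}
\item If fewer than $m$ colors are open, stop.
\item Otherwise choose an open color $i$ uniformly at random. Let $v_{t+1}$ be the first vertex of $N_i^+(v_t)$ outside the path, in some fixed ordering of $V(D)$.
\end{itemize}
The path stays PC and gains a vertex at each step, so the process stops. Let $P$ be the final path.

For a vertex $v$ and a set $J\subseteq K(v)$ with $|J|=c-m$, let $E(v,J)$ be the following event: for every $i\in J$ and every $u\in N_i^+(v)$, the path $P$ contains an arc of color $i$ with tail $u$. Note that this event does not require $v$ to lie on $P$.

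\begin{claim}\label{occurs}
In every outcome of the process, at least one of the events $E(v,J)$ occurs.
\end{claim}
\begin{proof}
Let $P=v_0v_1\cdots v_t$. At $v_t$, at least $c-1$ colors are allowed and at most $m-1$ are open. So there is a set $J$ of $c-m$ closed colors. Let $i\in J$ and $u\in N_i^+(v_t)$. Since $i$ is closed and $D$ has no loops, $u=v_s$ for some $s<t$.

Consider the cycle $v_sv_{s+1}\cdots v_tv_s$. Its two arcs at $v_t$ have different colors, because $i$ is allowed. The same holds at $v_{s+1},\ldots,v_{t-1}$, because $P$ is PC. As the cycle is not PC, its two arcs at $v_s$ have the same color. Thus $col(v_sv_{s+1})=i$. Hence $E(v_t,J)$ occurs.
\end{proof}

\begin{claim}\label{rare}
For all $v$ and $J$ we have $\Pr(E(v,J))\le m^{-(c-m)d}$.
\end{claim}
\begin{proof}
Since $D$ has no parallel arcs, the sets $N_i^+(v)$ with $i\in J$ are pairwise disjoint. So their union $U$ has $(c-m)d$ vertices. For $u\in U$, call $col(vu)$ the \textit{prescribed color} of $u$. For $0\le h\le|U|$, let $F_h$ be the event that $P$ has at least $h$ arcs with tail in $U$, and that each of the first $h$ of them has the prescribed color of its tail. Then $\Pr(F_0)=1$ and $F_{|U|}=E(v,J)$.

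Let $h\ge1$. Condition on any history of the process up to a moment at which it is about to leave a vertex of $U$ for the $h$th time. This history determines whether $F_{h-1}$ holds. The next color is chosen uniformly from at least $m$ colors, so it is the prescribed one with probability at most $1/m$. If there is no such moment, then $F_h$ fails. Hence $\Pr(F_h)\le\Pr(F_{h-1})/m$, and the claim follows by induction on $h$.
\end{proof}

There are $n\binom{c}{m}$ pairs $(v,J)$. By Claims~\ref{occurs} and~\ref{rare},
\[
1\le\sum_{(v,J)}\Pr(E(v,J))\le n\binom{c}{m}m^{-(c-m)d}.
\]
This contradicts the hypothesis, and Theorem~\ref{walk} is proved.\hfill$\Box$

\section{Proof of Theorem~\ref{lists}}\label{sec:lists}

Finding a constrained cycle through a random partition of the vertex set is an idea of Alon and Linial \cite{AL}, and a vertex partition also underlies the upper bound in \cite{GSY}. We let each vertex choose its own partition of the colors.

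\begin{proof}[Proof of Theorem~\ref{lists}]
Let $d$ be the least integer greater than $\log n/(t\log(c/t))$. Then $n(t/c)^{td}<1$. Let $D$ be a $c$-arc-colored digraph of order $n$ with $\delta^+_{mon}(D)\ge d$.

For each vertex $v$, choose a $t$-element set $S(v)\subseteq[c]$ uniformly at random, independently of the other vertices. Call an arc $vu$ \textit{good} if $col(vu)\in S(v)\setminus S(u)$. Fix $v$ and condition on $S(v)$. At least $td$ arcs $vu$ have their color in $S(v)$. Their heads are distinct and different from $v$. So each of them fails to be good with probability $t/c$, independently of the others. Thus the probability that no good arc leaves $v$ is at most $(t/c)^{td}$.

By the union bound, for some choice of the sets a good arc leaves every vertex. For this choice the good arcs contain a cycle. At each vertex $v$ of this cycle, the leaving arc has its color in $S(v)$ and the entering arc does not. So the cycle is PC, and $\vec d(n,c)\le d$.
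\end{proof}

\section{From edge-colored graphs to arc-colored digraphs}\label{sec:last}

For an edge-colored graph $G$, let $G^*$ be the digraph obtained by replacing each edge with two opposite arcs of the same color as that edge. The cycles of length two in $G^*$ are monochromatic. Hence, as noted in \cite{Gutin}, $G^*$ has a PC cycle if and only if $G$ has one. So Proposition~\ref{construction} supplies lower bounds for digraphs. We compare them with the following consequence of Theorem~\ref{walk}.

\begin{proposition}\label{large}
There is an absolute constant $A$ such that the following holds for all sufficiently large $c$ and all $d\ge1$. Let $D$ be an arc-colored digraph of order $n$ without PC cycles. Suppose that for every vertex $v$ there are at least $c$ colors $i$ with $|N_i^+(v)|\ge d$. Then
\[
\log n\ge\left(1-\frac{A\log\log c}{\log c}\right)d\,c\log c .
\]
\end{proposition}
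\begin{proof}
Let $m=\lceil c/\log c\rceil$. For large $c$ we have $2\le m<c$ and $m\le 2c/\log c$. By Theorem~\ref{walk} and the inequality $\binom cm\le2^c$,
\begin{align*}
\log n&\ge(c-m)d\log m-c\\
&\ge d\,c\left(1-\frac{2}{\log c}\right)(\log c-\log\log c)-d\,c\\
&\ge d\,c\,(\log c-\log\log c-3).
\end{align*}
So $A=4$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{directed}]
The passage from $G$ to $G^*$ shows that $\vec d(n,c)\ge d(n,c)$. Hence $r_-(c)\ge1/(c\log c)$ by Theorem~\ref{main}.

By definition, there is a $c$-arc-colored digraph $D$ of order $n$ without PC cycles such that $\delta^+_{mon}(D)\ge\vec d(n,c)-1$. For large $n$, apply Proposition~\ref{large} to $D$ with $d=\vec d(n,c)-1$. Dividing by $\log n$ and letting $n\to\infty$ gives the asymptotic upper bound on $r_+(c)$.

For the last assertion, by Theorem~\ref{lists} it is enough to find an integer $t$ with $1\le t<c$ and $t\log(c/t)>\lfloor c/2\rfloor$. If $c\ge3$ is odd, take $t=\lfloor c/2\rfloor$. Then $c/t>2$, and the inequality holds. If $c\ge6$ is even, take $t=c/2-1\ge2$. Then $(1+1/t)^t>2$, and so
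\[
t\log(c/t)=t+t\log(1+1/t)>t+1=c/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colordeg}]
Let $k=k(n)$. Suppose that $n\ge N_k(1)$. Then Proposition~\ref{construction} gives a graph $G$ of order $n$ without PC cycles in which every vertex meets $k$ colors, and $G^*$ contradicts the definition of $k(n)$. Hence
\[
n<N_k(1)=\sum_{j=0}^{k}\frac{k!}{(k-j)!}<3\,k!.
\]
In particular $k\to\infty$ as $n\to\infty$, and $\log n\le(1+o(1))k\log k$.

On the other hand, some arc-colored digraph of order $n$ without PC cycles has minimum color out-degree at least $k-1$. Proposition~\ref{large}, with $c=k-1$ and $d=1$, gives $\log n\ge(1-o(1))k\log k$. Therefore $k\log k=(1+o(1))\log n$, which is equivalent to the assertion.
\end{proof}

\begin{remark}
For two colors, Theorem~\ref{main} and the upper bound of \cite{GSY} give
\[
\tfrac12\log n+\tfrac14\log\log n-O(1)\le\vec d(n,2)\le\log n-\tfrac13\log\log n+O(1).
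\]
The method of Section~\ref{sec:walk} does not help here, because a PC path in two colors has no choice of color after its first arc. In view of Theorem~\ref{directed}, it is natural to ask whether Conjecture~\ref{conj}$(b)$ holds with $r(c)=1/(c\log c)$ for every $c\ge2$.
\end{remark}

\end{document}
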